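\documentclass[a4paper]{article}
\title{A short proof of a sufficient condition for\\ Greenberg's Generalized Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm, mathtools, stmaryrd, enumitem}
\usepackage[top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\pe}{\mathfrak{p}}
\newcommand{\qu}{\mathfrak{q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bbr}[1]{\llbracket #1 \rrbracket}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ann}{Ann}
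\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\maketitle

\begin{abstract}
Yanagisawa recently found a sufficient condition for Greenberg's Generalized Conjecture over a number field in which $p$ splits completely. It contains theorems of Minardi, Itoh, Fujii, and Kataoka. We give a short proof of this criterion. The proof follows one prime ideal in the support of the unramified Iwasawa module, and uses a commutator identity to reduce the problem to the non-vanishing of one linear form in $p$-adic logarithms. We also give a direct proof of Yanagisawa's finiteness criterion for $\Z_p$-extensions with restricted ramification.
\end{abstract}

\section{Introduction}
Along a multiple $\Z_p$-extension $K$ of a number field $k$, the $p$-class groups of the finite layers assemble into the unramified Iwasawa module $X(K)$. This module is expected to be small when $K$ is as large as possible. The purpose of the present article is to give a simpler proof of a recent theorem of Yanagisawa \cite{Yanagisawa} in this direction.

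We first fix notation. Let $k$ be a number field, $p$ a prime number, and $S$ a subset of the set $S_p(k)$ of primes of $k$ above $p$. For an algebraic extension $F/k$, write $M_S(F)$ for the maximal abelian pro-$p$-extension of $F$ unramified outside the primes above $S$, and put $X_S(F)\coloneqq\Gal(M_S(F)/F)$. For $S=\emptyset$ we write $L(F)$ and $X(F)$. If $F/k$ is finite, then $E(F)$ is the unit group of $F$, and $U_S^{(1)}(F)$ is the product of the groups of principal local units at the primes of $F$ above $S$. The cokernel of the diagonal map $\Z_p\otimes E(k)\to U_S^{(1)}(k)$ is written $U_S^{(1)}/(\Z_p\otimes E(k))$. The injectivity of this map is called $S$-adic Leopoldt's Conjecture for $k$. A prime \emph{splits finitely} in an abelian extension if its decomposition group is open.

\subsection{Greenberg's Generalized Conjecture}
Write $\widetilde{k}$ for the composite of all $\Z_p$-extensions of $k$. A finitely generated module over an Iwasawa algebra is \emph{pseudo-null} if its annihilator has height at least $2$.

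\begin{conjecture}[{\cite[Conjecture~(3.5)]{Greenberg2001}}]\label{conj GGC}
The $\Z_p\bbr{\Gal(\widetilde{k}/k)}$-module $X(\widetilde{k})$ is pseudo-null.
\end{conjecture}

Minardi \cite[Proposition~3.A]{Minardi} proved this for imaginary quadratic fields of class number prime to $p$. For a completely split prime $p$, and under further hypotheses, his result was extended to imaginary abelian quartic fields by Itoh \cite{Itoh}, to CM-fields by Fujii \cite{Fujii}, and to complex cubic fields by Kataoka \cite[Theorem~1.3]{Kataoka}. The following theorem unifies these extensions (see \cite[\S8.3]{Yanagisawa}). Its proof is our main subject.

\begin{thm}[{Yanagisawa \cite[Theorem~1.16]{Yanagisawa}}]\label{thm main}
Assume that $p$ is odd and completely split in $k$. Then Conjecture~\ref{conj GGC} holds for $k$ and $p$, provided that the following conditions are met for some $\Sigma\subseteq S_p(k)$.
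\begin{enumerate}[label=(\Alph*)]
\item The class number of $k$ is prime to $p$. \label{A}
\item The field $k$ satisfies $\Sigma$-adic Leopoldt's Conjecture. \label{B}
\item $\rank_{\Z_p}X_\Sigma(k)=1$. \label{C}
\item For all $\pe\in\Sigma$, one has $U^{(1)}_{\Sigma\setminus\{\pe\}}/(\Z_p\otimes E(k))=0$. \label{D}
\item The primes in $S_p(k)\setminus\Sigma$ split finitely in $M_\Sigma(k)/k$. \label{E}
\item For all $\pe\in\Sigma$ and all distinct $\qu,\qu'\in S_p(k)\setminus\Sigma$, the prime $\qu$ splits finitely in $M_{(\Sigma\setminus\{\pe\})\cup\{\qu'\}}(k)/k$. \label{F}
\end{enumerate}
\end{thm}

Following Minardi, Itoh, Fujii, and Yanagisawa, we climb to $\widetilde{k}$ by letting one more prime ramify at a time. The simplification lies in the step of this induction. If pseudo-nullity is lost at some step, then the support of the Iwasawa module contains a prime ideal $P$ of large dimension, and we look only at the character of the Galois group defined by $P$. A commutator identity shows that this character is trivial on a decomposition group. Combined with Brumer's theorem, the same identity shows that it is also trivial on the inertia group of another prime. A count of ranks then leaves only the trivial character, which is easy to exclude.

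This one argument covers every step of the induction and every field $k$. In particular, Minardi's theorem is not needed as an input. We also need no structure theory of Iwasawa modules, and no ramified Iwasawa module over an infinite extension. A detailed comparison is made in \S\ref{subsection earlier}.

\begin{rem}
Conditions~\ref{A} and \ref{D} enter only through Lemma~\ref{lem start}. The proof therefore applies without change if they are replaced by the following weaker condition: the $\Z_p$-extension $N_\infty/k$ contained in $M_\Sigma(k)$ is totally ramified at all primes in $\Sigma$, and $X(N_\infty)$ is finite. For a criterion with relaxed hypotheses in the case of complex cubic fields, see \cite[Theorem~3.3]{Kataoka}.
\end{rem}

\subsection{An analogue of Greenberg's Conjecture}
The finiteness of $X(N_\infty)$ is the subject of another theorem in \cite{Yanagisawa}, which extends Greenberg's criterion \cite[Theorem~1]{Greenberg1976}. Here $k$ and $p$ are arbitrary. We write $N_n$ for the $n$-th layer of a $\Z_p$-extension $N_\infty/k$, and $A_n$ for the $p$-class group of $N_n$.

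\begin{thm}[{Yanagisawa \cite[Theorem~1.3]{Yanagisawa}}]\label{thm finite}
Let $N_\infty/k$ be a $\Z_p$-extension, unramified outside $\Sigma\subseteq S_p(k)$, whose ramified primes are all totally ramified. Assume that $\#\Sigma=1$ or that $U^{(1)}_\Sigma/(\Z_p\otimes E(k))\simeq\Z_p$. Then $X(N_\infty)$ is finite if and only if the map $A_0\to\varinjlim_n A_n$ is zero.
\end{thm}

In \cite{Yanagisawa}, this is deduced from Ozaki's description of the capitulation kernel by the maximal finite submodule of $X(N_\infty)$. We point out that the usual presentation of $A_n$ and Nakayama's Lemma suffice.

\subsection*{Structure of the present article}
The standard results that we use are stated in \S\ref{section notation}. Three lemmas on the support of an unramified Iwasawa module occupy \S\ref{section support}. We deduce Theorem~\ref{thm main} from them in \S\ref{section main}. Theorem~\ref{thm finite} is proved in \S\ref{section finite}, which is independent of \S\ref{section support} and \S\ref{section main}.

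\section{Fundamental notation and properties}\label{section notation}
Homomorphisms of topological groups are continuous, and ``rank'' means $\Z_p$-rank. For $S\subseteq S_p(k)$, let $K_S$ be the composite of the $\Z_p$-extensions of $k$ contained in $M_S(k)$, and put $\Gamma_S\coloneqq\Gal(K_S/k)$. Thus $\Gamma_S$ is torsion-free, $M_S(k)/K_S$ is finite, and $K_{S_p(k)}=\widetilde{k}$. The module $X(K_S)$ is finitely generated over $\Z_p\bbr{\Gamma_S}$ by \cite[Theorem~1]{Greenberg1973}.

For a finite Galois extension $F/k$, class field theory gives an exact sequence
\begin{equation}\label{eq cft}
\Z_p\otimes E(F)\longrightarrow U_S^{(1)}(F)\longrightarrow X_S(F)\longrightarrow X(F)\longrightarrow 0
\end{equation}
of $\Gal(F/k)$-modules, in which $X(F)$ is finite and isomorphic to the $p$-class group of $F$.

We regard $\Qbar$ as a subfield of $\Qbar_p$, and use the $p$-adic version of Baker's theorem.

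\begin{thm}[Brumer \cite{Brumer}]\label{thm Brumer}
Let $\alpha_1,\ldots,\alpha_n\in\Qbar$ be $p$-adic units. If $\log_p\alpha_1,\ldots,\log_p\alpha_n$ are linearly independent over $\Q$, then they are linearly independent over $\Qbar$.
\end{thm}

Finally, we recall some commutative algebra (see \cite[\S6 and \S13]{Matsumura}). Let $M$ be a finitely generated module over a noetherian local ring $R$. Its support $\Supp M$ is the set of prime ideals containing $\Ann M$, and $\dim M$ is the supremum of the Krull dimensions $\dim R/P$ for $P\in\Supp M$.
\begin{enumerate}[label=(\roman*)]
\item If $x\in R$ is not a unit, then $\dim M/xM\geq\dim M-1$. \label{Krull}
\item Every minimal prime ideal of $R$ is the annihilator of an element of $R$. \label{ass}
\item A prime ideal $P$ lies in $\Supp M$ if and only if $\Hom_R(M,R/P)\neq 0$. (If $P\in\Supp M$, take a non-zero linear form on $M_P/PM_P$ and clear denominators. The converse is clear.) \label{hom}
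\item If $H$ is a finitely generated abelian pro-$p$-group, then $\Z_p\bbr{H}$ is a noetherian local ring of dimension $1+\rank H$. For $H\simeq\Z_p^d$, a finitely generated $\Z_p\bbr{H}$-module is pseudo-null if and only if its dimension is less than $d$. \label{dim}
\end{enumerate}

\section{Lemmas on the support of the unramified Iwasawa module}\label{section support}
In this section and the next, $p$ is odd and splits completely in $k$. Fix $S\subseteq S_p(k)$ and put
\[
K\coloneqq K_S,\qquad \Gamma\coloneqq\Gamma_S,\qquad \Lambda\coloneqq\Z_p\bbr{\Gamma},\qquad X\coloneqq X(K),\qquad G\coloneqq\Gal(L(K)/k).
\]
For a prime $v$ of $k$, let $I_v\subseteq D_v\subseteq\Gamma$ be its inertia and decomposition groups. A prime ideal $P$ of $\Lambda$ defines a character $\chi_P\colon\Gamma\to(\Lambda/P)^\times$, which we also view as a character of $G$.

Since $G/X=\Gamma$ is abelian, every commutator $[a,g]\coloneqq aga^{-1}g^{-1}$ of elements of $G$ lies in $X$. This has two consequences. First, let $h\colon X\to\Lambda/P$ be $\Lambda$-linear and put $c_a(g)\coloneqq h([a,g])$. From $[a,gg']=[a,g]\cdot g[a,g']g^{-1}$ and $[a,x]=(axa^{-1})x^{-1}$ we obtain
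\begin{equation}\label{eq cocycle}
c_a(gg')=c_a(g)+\chi_P(g)c_a(g'),\qquad c_a(x)=(\chi_P(a)-1)h(x)
\end{equation}
for $a,g,g'\in G$ and $x\in X$. Second, let $\mathcal{I}_w\subseteq\mathcal{D}_w\subseteq G$ be the inertia and decomposition groups of a prime $w$ of $L(K)$. As $L(K)/K$ is unramified, we have
\begin{equation}\label{eq central}
[\mathcal{D}_w,\mathcal{I}_w]\subseteq\mathcal{I}_w\cap X=1.
\end{equation}

The first lemma carries a prime ideal in the support of $X$ down to a subfield of $K$.

\begin{lem}\label{lem descent}
Let $P\in\Supp X$ with $\chi_P\neq 1$. Let $F$ be an intermediate field of $K/k$ with $\chi_P(\Gal(K/F))=1$, and let $T\subseteq S$. Suppose that, for each $v\in S\setminus T$, either $K/F$ is unramified above $v$ or $\chi_P(D_v)\neq 1$. Then there is a non-zero $\Lambda$-linear map $X_T(F)\to\Lambda/P$.
\end{lem}

\begin{proof}
By \ref{hom}, there is a non-zero $\Lambda$-linear map $h\colon X\to\Lambda/P$. Choose $a\in G$ with $\chi_P(a)\neq 1$, and let $c$ be the restriction of $c_a$ to $H\coloneqq\Gal(L(K)/F)$. By \eqref{eq cocycle}, the map $c$ is a homomorphism, and it is non-zero on $X$ because $\Lambda/P$ is a domain. Evaluating $c_a$ on $(gxg^{-1})g=gx$, we find
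\[
c(gxg^{-1})=\chi_P(g)c(x)\qquad(g\in G,\ x\in H).
\]
It remains to see that $c(x)=0$ for $x\in\mathcal{I}_w\cap H$, where $w$ lies above a prime $v\notin T$. If $K/F$ is unramified above $v$, then $x=1$. Otherwise there is $g\in\mathcal{D}_w$ with $\chi_P(g)\neq 1$. This element commutes with $x$ by \eqref{eq central}. Hence $c(x)=\chi_P(g)c(x)$, and $c(x)=0$.
\end{proof}

A character $\psi\colon\Gamma\to\Qbar_p^\times$ of finite order extends to a ring homomorphism $\Lambda\to\Qbar_p$, whose kernel we denote by $P_\psi$. The other two lemmas show that certain of these prime ideals are not in the support.

\begin{lem}\label{lem finite order}
Let $\qu\in S$ and let $\psi\neq 1$ be a character of $\Gamma$ of finite order. Suppose that $\psi(D_\qu)=1$ and that $\psi(D_v)\neq 1$ for all $v\in S\setminus\{\qu\}$. Then $P_\psi\notin\Supp X$.
\end{lem}

\begin{proof}
Let $F/k$ be the cyclic extension cut out by $\psi$, and let $\Delta$ be its Galois group. By Lemma~\ref{lem descent} with $T=\{\qu\}$, it suffices to show that every homomorphism $c\colon X_{\{\qu\}}(F)\to\Qbar_p$ with $c(\sigma x)=\psi(\sigma)c(x)$ for all $\sigma\in\Delta$ is zero.

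Since $\qu$ splits completely in $F$, the primes above it correspond to the embeddings $\iota\circ\sigma$ for $\sigma\in\Delta$, where $\iota\colon F\to\Q_p$ is fixed. The maps $u\mapsto\log_p\iota(\sigma u)$ thus form a basis of $\Hom(U^{(1)}_{\{\qu\}}(F),\Qbar_p)$. By equivariance, the pull-back of $c$ to $U^{(1)}_{\{\qu\}}(F)$ is a scalar multiple of
\[
\ell(u)\coloneqq\sum_{\sigma\in\Delta}\psi(\sigma)^{-1}\log_p\iota(\sigma u).
\]

The group $\Delta$ has odd order, so it permutes the infinite places of $F$ freely. By Dirichlet's unit theorem, every non-trivial character of $\Delta$ therefore occurs in $\Qbar\otimes E(F)$. Choose $\ve\in E(F)$ with $\sum_\sigma\psi(\sigma)^{-1}\otimes\sigma\ve\neq 0$. The kernel of $\log_p\circ\,\iota$ on $E(F)$ consists of roots of unity. Hence Theorem~\ref{thm Brumer}, applied to fundamental units, shows that the induced $\Qbar$-linear map $\Qbar\otimes E(F)\to\Qbar_p$ is injective. Thus $\ell(\ve)\neq 0$.

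By \eqref{eq cft}, the pull-back of $c$ vanishes on global units, so it is the zero multiple of $\ell$. Then $c$ factors through the finite group $X(F)$, and $c=0$.
\end{proof}

\begin{lem}\label{lem trivial}
If $D_\qu$ is open in $\Gamma$ for some $\qu\in S$, then the augmentation ideal of $\Lambda$ is not in $\Supp X$.
\end{lem}

\begin{proof}
By \ref{hom}, we must show that every $\Gamma$-invariant homomorphism $h\colon X\to\Z_p$ is zero. The function $(a,g)\mapsto h([a,g])$ is skew-symmetric, and by \eqref{eq cocycle} it induces a bilinear form on $\Gamma$. For $w$ above $\qu$, the group $\mathcal{D}_w$ is abelian, since $\mathcal{I}_w$ is central by \eqref{eq central} and $\mathcal{D}_w/\mathcal{I}_w$ is procyclic. So the form vanishes on $D_\qu\times D_\qu$. As $D_\qu$ is open, it vanishes identically.

Thus $h$ factors through $\Gal(L'/K)$, where $L'$ is the maximal abelian extension of $k$ in $L(K)$. This group is finite because $L'\subseteq M_S(k)$. Hence $h=0$.
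\end{proof}

\section{Theorem~\ref{thm main} and earlier works}\label{section main}

\subsection{Proof of Theorem~\ref{thm main}}
Assume Conditions~\ref{A}--\ref{F}. The group of principal units at each $p$-adic prime of $k$ is isomorphic to $\Z_p$. So \eqref{eq cft}, \ref{B}, and \ref{C} show that $\Z_p\otimes E(k)$ has rank $\#\Sigma-1$. In particular, $\Sigma\neq\emptyset$. Using \eqref{eq cft} and \ref{B} again, we obtain, for every $S\subseteq S_p(k)$,
\begin{equation}\label{eq rank}
\rank\Gamma_S\geq\#S-\#\Sigma+1,\qquad\text{with equality if }S\supseteq\Sigma.
\end{equation}

\begin{lem}\label{lem start}
Every $\pe\in\Sigma$ is totally ramified in $K_\Sigma/k$, and $X(K_\Sigma)=0$.
\end{lem}

\begin{proof}
By \ref{A}, \ref{D}, and \eqref{eq cft}, we have $X_{\Sigma\setminus\{\pe\}}(k)=0$. Hence an inertia group above $\pe$ in the pro-$p$-group $\Gal(L(K_\Sigma)/k)$ lies in no open normal subgroup of index $p$. It is therefore the whole group, and both assertions follow.
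\end{proof}

For $S\supseteq\Sigma$, it follows that \emph{every $v\in S$ has infinite inertia group in $\Gamma_S$}. Indeed, $\Gamma_S$ is torsion-free, and $v$ ramifies in $K_S$ by Lemma~\ref{lem start} if $v\in\Sigma$ and by \eqref{eq rank} otherwise.

Now let $S\supsetneq\Sigma$, choose $\qu\in S\setminus\Sigma$, and put $S'\coloneqq S\setminus\{\qu\}$. We use the notation of \S\ref{section support} for $S$.

\begin{lem}\label{lem ranks}
We have $\rank D_\qu\geq 2$. If $S'\neq\Sigma$, then $\rank(D_\qu I_v)\geq 3$ for every $v\in S'$.
\end{lem}

\begin{proof}
The group $I_\qu$ is infinite and maps trivially to $\Gamma_\Sigma$, while $D_\qu$ has infinite image there by \ref{E}. This proves the first assertion.

For the second, choose $\qu'\in S'\setminus\Sigma$. Put $S''\coloneqq\Sigma$ if $v\notin\Sigma$, and $S''\coloneqq(\Sigma\setminus\{v\})\cup\{\qu'\}$ if $v\in\Sigma$. Consider the surjections $\Gamma\to\Gamma_{S'}\to\Gamma_{S''}$. The first kills the infinite group $I_\qu$, and the second kills the infinite image of $I_v$. The image of $D_\qu$ in $\Gamma_{S''}$ is open by \ref{E} or \ref{F}, hence infinite by \eqref{eq rank}.
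\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
We show by induction on $\#S$ that $X(K_S)$ is pseudo-null over $\Z_p\bbr{\Gamma_S}$ for every $S\supseteq\Sigma$. The case $S=S_p(k)$ is the theorem, and the case $S=\Sigma$ follows from Lemma~\ref{lem start}.

Let $S=S'\cup\{\qu\}$ be as above, and put $K'\coloneqq K_{S'}$ and $d\coloneqq\rank\Gamma$. By \eqref{eq rank}, the group $\Gal(K/K')$ is isomorphic to $\Z_p$; let $\gamma$ be a topological generator. For $v\in S'$, the group $I_v$ is a quotient of $\Z_p$ with infinite image in $\Gamma_{S'}$, so it injects into $\Gamma_{S'}$. Thus $K/K'$ is ramified only above $\qu$.

Suppose that $X(K')$ is pseudo-null and $X$ is not. By \ref{dim}, this means that $\dim X(K')<d-1$ and $\dim X\geq d$. By \ref{Krull} with $x=\gamma-1$, there is $P\in\Supp X$ such that
\[
\chi_P(\gamma)=1\qquad\text{and}\qquad\dim\Lambda/P\geq d-1.
\]

\emph{Step 1: $\chi_P(D_\qu)=1$.} Otherwise Lemma~\ref{lem descent} applies with $F=K'$ and $T=\emptyset$. By \ref{hom}, it shows that $P$ is in the support of the $\Lambda$-module $X(K')$. This contradicts $\dim X(K')<d-1$.

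\smallskip
\emph{Step 2: $\chi_P(I_v)=1$ for some $v\in S'$.} Otherwise we can choose elements $\tau_v\in I_v$ such that
\[
t\coloneqq\prod_{v\in S'}(\tau_v-1)\notin P.
\]
By Step~1, the domain $\Lambda/P$ is a quotient of $R\coloneqq\Z_p\bbr{\Gamma/D_\qu}$, and $\dim R\leq d-1$ by Lemma~\ref{lem ranks}. So $P$ is the preimage of a minimal prime ideal of $R$. By \ref{ass}, we have $P=\Ann_\Lambda(r)$ for some $r\in R$. Then $tr\neq 0$, so $tr$ has non-zero image in the group ring of some finite quotient of $\Gamma/D_\qu$. Hence $\psi(t)\psi(r)\neq 0$ for some character $\psi$ of $\Gamma/D_\qu$ of finite order.

From $\psi(r)\neq 0$ we get $P\subseteq P_\psi$, so that $P_\psi\in\Supp X$. From $\psi(t)\neq 0$ we get $\psi(I_v)\neq 1$ for all $v$ in the non-empty set $S'$. This contradicts Lemma~\ref{lem finite order}.

\smallskip
\emph{Step 3: conclusion.} For $v$ as in Step~2, the domain $\Lambda/P$ is a quotient of $\Z_p\bbr{\Gamma/D_\qu I_v}$. Comparing dimensions gives $\rank(D_\qu I_v)\leq 2$. By Lemma~\ref{lem ranks}, we must have $S'=\Sigma$. Thus $d=2$, and $D_\qu$ is open in $\Gamma$. By Lemma~\ref{lem start}, the group $\Gamma$ is topologically generated by $\gamma$ and $I_v$, so $\chi_P=1$. Since $\dim\Lambda/P\geq 1$, the ideal $P$ is the augmentation ideal. This contradicts Lemma~\ref{lem trivial}.
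\end{proof}

\subsection{Relation with earlier works}\label{subsection earlier}
The fields $K_S$ are those of the tower in \cite[\S8.1]{Yanagisawa}, which is modelled on \cite{Minardi, Itoh, Fujii}. Lemmas~\ref{lem start} and \ref{lem ranks} are the counterparts of \cite[Lemmas~8.3, 8.4, and 8.8]{Yanagisawa}, and the dimension inequality \ref{Krull} takes the place of Perrin-Riou's lemma \cite[Lemma~8.5]{Yanagisawa}. The remainder of the proof in \cite{Yanagisawa} consists of three separate arguments.
\begin{itemize}
\item Imaginary quadratic fields are set aside, and Minardi's theorem is quoted for them.
\item The step from rank $1$ to rank $2$ rests on a computation of the rank of a Galois group over the decomposition field of $\qu$ in $K_\Sigma$ (\cite[Proposition~8.6]{Yanagisawa}).
\item The later steps (\cite[Theorem~8.7]{Yanagisawa}, with some details left to \cite{Fujii}) divide out a maximal pseudo-null submodule, and then show that the $\qu$-ramified Iwasawa module of an infinite decomposition field is torsion. This requires an auxiliary $\Z_p$-extension over a larger base field, Maire's theorem \cite[Theorem~25]{Maire} at all of its layers, an argument as in Iwasawa's class number formula, and a five-term exact sequence.
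\end{itemize}
The lemmas of \S\ref{section support} and Steps~1--3 replace all three. The main saving comes from specializing in Step~2 before descending, so that the arithmetic is done over one finite cyclic extension of $k$.

The tools in \S\ref{section support} have classical origins. Lemma~\ref{lem descent} is an explicit form of inflation--restriction, combined with the fact that central elements act trivially on group cohomology (Sah's lemma). Detecting the support of a module by crossed homomorphisms is familiar from the work of Burde and de~Rham on Alexander polynomials. The use of Brumer's theorem in Lemma~\ref{lem finite order} is the method of Ax \cite{Ax} and Brumer \cite{Brumer}, in the tensor form found, for example, in \cite[\S2]{Maksoud}. It supplies the information that \cite{Yanagisawa} takes from Maire's theorem. Lemma~\ref{lem trivial} is a simple case of the theory of central class fields. The relation \eqref{eq central} also underlies the description of the coinvariants of $X(\widetilde{k})$ by Mizusawa and Okano \cite{MO}. A different induction, which starts from a $\Z_p^2$-extension that contains the cyclotomic one and is normal over $\Q$, is given by Nguyen Quang Do \cite{Nguyen}.

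\section{Proof of Theorem~\ref{thm finite}}\label{section finite}
In this section $k$ and $p$ are arbitrary, and the argument is of a standard kind. Put $X\coloneqq X(N_\infty)$ and $Y\coloneqq\Ker(X\to X(k))$. Let $\gamma$ be a topological generator of $\Gal(N_\infty/k)$, put $\nu_n\coloneqq 1+\gamma+\cdots+\gamma^{p^n-1}$, and let $L'$ be the maximal abelian extension of $k$ in $L(N_\infty)$. Since the ramified primes are totally ramified, \cite[Lemmas~13.14 and 13.15]{Washington} give
\[
\Gal(L'/N_\infty)=X/(\gamma-1)X,\qquad A_n\simeq X/\nu_nY\quad(n\geq 0).
\]

\begin{proof}[Proof of Theorem~\ref{thm finite}]
The group $W\coloneqq\Gal(L'/L(k))$ is generated by the inertia groups of $L'/k$, so it maps onto $\Gal(N_\infty/k)\simeq\Z_p$. The kernel of this map is $Y/(\gamma-1)X$. If $\#\Sigma=1$, then $W$ is a single inertia group, and the map is injective because $L'/N_\infty$ is unramified. In the other case $W$ is a quotient of $\Z_p$ by \eqref{eq cft}, and the map is again injective. Hence $Y=(\gamma-1)X$.

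The norm $A_n\to A_0$ is surjective, and its composite with $A_0\to A_n$ is multiplication by $\nu_n$. So the image of $A_0$ in $A_n$ is $\nu_nX/(\gamma-1)\nu_nX$. By Nakayama's Lemma, it vanishes if and only if $\nu_nX=0$. As $A_0$ is finite, the map $A_0\to\varinjlim_nA_n$ is therefore zero if and only if $\nu_nX=0$ for some $n$.

If $\nu_nX=0$, then $X\simeq A_n$ is finite. Conversely, a finite $X$ is killed by $\nu_n$ for large $n$, because $\nu_n\in(p,\gamma-1)^n$.
\end{proof}

\end{document}
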